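\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\hf}{\frac12}
\newcommand{\F}[2]{\,{}_{4}F_{3}\left(\genfrac{.}{.}{0pt}{}{#1}{#2}\ ;1\right)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The non-symmetric Wilson function transform via a Barnes integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

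\begin{abstract}
We give a short proof of Groenevelt's theorem on the non-symmetric Wilson function transform: it realizes the duality isomorphism of a degenerate double affine Hecke algebra of type $(C_1^\vee,C_1)$, it is inverted by its dual, and it satisfies a Plancherel formula. We write the kernel as one Barnes integral, which yields both its growth and its eigenvalue equation. The theorem then follows from the transform of a single function, the Gaussian.
\end{abstract}

\maketitle

\section{Introduction}
Double affine Hecke algebras have a duality that exchanges multiplication operators and Dunkl-Cherednik operators. Many generalized Fourier transforms realize this duality on a space of functions, see Cherednik \cite{Ch97}, Cherednik and Markov \cite{CM02}, and Stokman \cite{St03}. In rank 1, Groenevelt \cite{Gr07} found a degenerate algebra $\mathcal H$ with four parameters for which the kernel is a non-symmetric version of the Wilson function of \cite{Gr03}. His main result \cite[Theorem 5.11]{Gr07} concerns the corresponding integral transform $\mathcal F$ on polynomials times a Gaussian. It says that $\mathcal F$ maps this space to its counterpart with dual parameters and realizes the duality of $\mathcal H$, and it gives inversion and Plancherel formulas.

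The proof in \cite{Gr07} computes $\mathcal F$ on a basis of non-symmetric Wilson polynomials. It needs their orthogonality, evaluation formulas, duality and norms, a Weyl character formula, and two polynomial Fourier transforms. From \cite{Gr03} it takes the asymptotics of the Wilson function and the transform of every symmetric Wilson polynomial, which rest on $_7F_6$-transformations and on Jacobi functions. The eigenvalue equation of the non-symmetric kernel comes out at the very end. We know of no other proof of the theorem. Stokman's treatment \cite{St03} of the $q$-analogue also builds on the polynomial theory.

In this paper we prove the theorem, for complex parameters and with the same kernel and constants, without any of these tools. The two terms that define the kernel merge into one Barnes integral, and the eigenvalue equation is a telescoping identity for its integrand. This gives the intertwining relations. They force the transform of the Gaussian to be the dual Gaussian times a periodic entire function, which grows too slowly to be non-constant. Since the Gaussian is a cyclic vector, this determines $\mathcal F$. Apart from basic complex analysis and standard properties of the $\Ga$-function we quote only the classical beta integral \eqref{eq:beta}, and it serves only to evaluate one constant.

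Several of the ingredients have earlier sources. Deducing an inversion formula from intertwining relations and the transform of a Gaussian is Cherednik's method, see \cite{Ch97}, \cite{CM02}, \cite{St03}. The Barnes integral for a sum of two balanced $_4F_3$-series is classical, see Bailey \cite[Chapter VI]{Ba35} and Mishev \cite{Mi12}. Ruijsenaars \cite{Ru99} derived the difference equations of his hyperbolic $R$-function by shifting the variable in an integral of this kind. Lemma \ref{lem:two-term} is, for complex degree, the two-diagonal action of the Bannai-Ito operator found by Tsujimoto, Vinet and Zhedanov \cite[\S3]{TVZ12}; for the link between that operator and $\mathcal H$ see Genest, Vinet and Zhedanov \cite{GVZ16}. In the $q$-case, Koornwinder and Mazzocco \cite[Appendix B]{KM24} proved the eigenvalue equation for a kernel written as a symmetric plus an anti-symmetric term. What we add is the integral \eqref{eq:Barnes E} for the non-symmetric kernel and the resulting route to the theorem.

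Section \ref{sec2} sets up the algebra, the Gaussian and the bilinear form. Its two lemmas are essentially in \cite{Gr07}, and we include proofs. In section \ref{sec3} we obtain the Barnes integral, the growth estimate and the eigenvalue equation. In section \ref{sec4} we transform the Gaussian and prove the main result, Theorem \ref{thm:main}. The action on Wilson polynomials then follows as a corollary.

\section{The algebra and the Gaussian}\label{sec2}
This section contains the definitions from \cite{Gr07} that the theorem refers to, except for the kernel. A sign $\pm$ inside a $\Ga$-function or a shifted factorial denotes the product over both signs, and $(\al)_\nu=\Ga(\al+\nu)/\Ga(\al)$ for $\nu\in\C$. We use Stirling's formula in two forms.
\begin{itemize}
\item[(S1)] In a vertical strip, $e^{\pi|\im w|/2}\,\Ga(w)$ (away from the poles) and $e^{-\pi|\im w|/2}/\Ga(w)$ are polynomially bounded.
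\item[(S2)] $\Ga(\nu+\al)/\Ga(\nu+\be)\sim\nu^{\al-\be}$ as $\nu\to\infty$ in a right half plane, locally uniformly in $\al,\be$.
\end{itemize}

\subsection{The algebra $\mathcal H$}
For $\mathbf t=(t_0,u_0,t_1,u_1)\in\C^4$ put
\[
\mathbf t^\si=(u_1,u_0,t_1,t_0),\qquad \mathbf t^\tau=(u_0,t_0,t_1,u_1),\qquad \mathbf t^{\si\tau}=(\mathbf t^\si)^\tau .
\]
An index $\si$, $\tau$ or $\si\tau$ on an object means that it is taken at these parameters. Let
\[
(a,b,c,d)=(t_1+u_1,\ t_1-u_1,\ t_0+u_0+\tfrac12,\ t_0-u_0+\tfrac12),\qquad e=1-d,
\]
and write $\tilde a,\dots,\tilde e$ for the same numbers at $\mathbf t^\si$. Then $\tau$ fixes $a,b,c$ and interchanges $d$ and $e$, and
\begin{equation}\label{eq:param}
\begin{gathered}
2\tilde a=2t_0+2t_1=a+b+c+d-1,\qquad \tilde a+\tilde b=a+b=2t_1,\\
\tilde a+\tilde c=a+c,\qquad \tilde a+\tilde d=a+d,\qquad \tilde a+\tilde e=b+c .
\end{gathered}
\end{equation}
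Our standing assumptions are:
\begin{itemize}
\item $a+d\notin\Z$;
\item $\al+\be\notin\Z_{\le0}$ for all $\al,\be\in\{a,b,c,e\}$ and for all $\al,\be\in\{\tilde a,\tilde b,\tilde c,\tilde e\}$.
\end{itemize}
They ensure that the kernel and the contours below are defined, and they persist under $\mathbf t\mapsto\mathbf t^\si$ and under $t_1\mapsto t_1+1$. They follow from the conditions of \cite[\S3.1]{Gr07} for $\mathbf t$, $\mathbf t^\tau$ and $\mathbf t^{\si\tau}$, all of which the proof in that paper uses.

On meromorphic functions define $(s_0f)(x)=f(1-x)$, $(s_1f)(x)=f(-x)$, $(zf)(x)=xf(x)$, and
\[
T_i=t_i+c_i\,(s_i-1),\qquad c_0(x)=\frac{(c-x)(d-x)}{1-2x},\qquad c_1(x)=\frac{(a+x)(b+x)}{2x}.
\]
The algebra $\mathcal H$ is generated by $z,T_0,T_1$. It contains
\[
Y=T_0+T_1,\qquad U_0=z-\tfrac12-T_0,
\]
and each of the triples $z,T_1,Y$ and $z,T_1,U_0$ generates it.

Let $\mathcal A$ be the space of polynomials. Let $\mathcal O\supset\mathcal A$ consist of the entire functions that, for some $\rho<2\pi$, are $O(e^{\rho|\im x|})$ in every vertical strip. Since $s_if-f$ vanishes at the pole of $c_i$, both spaces are stable under $\mathcal H$, for any $\mathbf t$.

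\subsection{The Gaussian}
The Gaussian is $G(x)=\Ga(d\pm x)$, so that $G_\tau(x)=\Ga(e\pm x)$ and $G_{\si\tau}(x)=\Ga(\tilde e\pm x)$.

\begin{lem}\label{lem:Gauss}
For meromorphic $g$,
\[
T_1(gG_\tau)=(T_1g)G_\tau,\qquad U_0(gG_\tau)=(T_0^\tau g)G_\tau .
\]
In particular, $\mathcal AG_\tau$ and $\mathcal OG_\tau$ are $\mathcal H$-modules.
\end{lem}
\begin{proof}
The first identity holds because $G_\tau$ is even. From $(d-x)G_\tau(1-x)=-(e-x)G_\tau(x)$ we get $c_0\,s_0G_\tau=-c_0^\tau G_\tau$. As $c_0+c_0^\tau=c-x$, it follows that
\[
G_\tau^{-1}U_0(gG_\tau)=(x-\tfrac12-t_0+c_0)g+c_0^\tau s_0g=u_0g+c_0^\tau(s_0g-g).\qedhere
\]
\end{proof}

An element of $\mathcal H$ acts as $f\mapsto\sum_jr_j(x)f(w_jx)$, a finite sum with rational $r_j$ and distinct affine maps $w_j$. Polynomial interpolation at the points $w_jx$, for generic $x$, shows that $\mathcal H$ acts faithfully on $\mathcal A$ and on $\mathcal AG_\tau$. Thus $\mathcal H$ is the subalgebra of $\mathrm{End}(\mathcal A)$ considered in \cite{Gr07}.

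\subsection{The bilinear form}
Put
\[
\De(x)=\frac{\Ga(a+x)\Ga(a+1-x)\Ga(b+x)\Ga(b+1-x)\Ga(c\pm x)\Ga(d\pm x)}{\Ga(2x)\Ga(1-2x)}
\]
and $\Theta=\De/(GG_\tau)$, so that $G_\tau^2\Theta=\De_\tau$. Let $\mathcal C$ be an upward contour that agrees with the imaginary axis outside a bounded set, and has the points $\al+n$ on its right and $-\al-n$ on its left, for $\al\in\{a,b,c,e\}$ and $n\in\Z_{\ge0}$. In the notation of \cite{Gr07} this is the contour belonging to $\mathbf t^\tau$. For $f=pG_\tau\in\mathcal AG_\tau$ and $g=qG_\tau\in\mathcal OG_\tau$ define
\[
\{f,g\}_{\mathbf t}=\frac1{2\pi i}\int_{\mathcal C}fg\,\Theta\,dx=\frac1{2\pi i}\int_{\mathcal C}pq\,\De_\tau\,dx .
\]
The integral converges absolutely, because by (S1)
\begin{equation}\label{eq:decay}
\De_\tau(x)=O\big(|x|^Ne^{-2\pi|\im x|}\big)
\end{equation}
for some $N$, as $x\to\infty$ in a vertical strip.

\begin{lem}\label{lem:sym}
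For $X=z,T_1,U_0$, and hence for $X=Y$, we have $\{Xf,g\}_{\mathbf t}=\{f,Xg\}_{\mathbf t}$.
\end{lem}
\begin{proof}
The case $X=z$ is clear. For $X=U_0$ ($i=0$) and $X=T_1$ ($i=1$), Lemma \ref{lem:Gauss} shows that the two sides differ by the integral of
\[
h=c_i^\tau\De_\tau\cdot(q\,s_ip-p\,s_iq).
\]
Here
\[
c_0^\tau\De_\tau=\frac{\prod_{\al=a,b,c,e}\Ga(\al+x)\Ga(\al+1-x)}{\Ga(2x)\Ga(2-2x)},
\]
\[
c_1^\tau\De_\tau=\frac{\Ga(a+1\pm x)\Ga(b+1\pm x)\Ga(c\pm x)\Ga(e\pm x)}{\Ga(1\pm2x)} .
\]
So $c_i^\tau\De_\tau$ is $s_i$-invariant, and $s_i$ interchanges its poles to the left and to the right of $\mathcal C$. The image of $\mathcal C$ under $s_i$, oriented upward, therefore separates these poles in the same way as $\mathcal C$. Cauchy's theorem and \eqref{eq:decay} give $\int_{\mathcal C}s_ih\,dx=\int_{\mathcal C}h\,dx$. Since $s_ih=-h$, the integral vanishes.
\end{proof}

\section{Wilson functions}\label{sec3}
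We now introduce the kernel and establish the two facts about it that drive the proof, a growth estimate and an eigenvalue equation. Both come from a Barnes integral.

\subsection{The kernel}
Let
\begin{equation}\label{eq:phi}
\begin{split}
\phi_\la(x;\mathbf t)={}&\frac{\Ga(1-a-d)}{\Ga(a+b)\Ga(a+c)\Ga(e\pm x)\Ga(\tilde e\pm\la)}\F{a+x,\,a-x,\,\tilde a+\la,\,\tilde a-\la}{a+b,\,a+c,\,a+d}\\
&+\frac{\Ga(a+d-1)}{\Ga(b+e)\Ga(c+e)\Ga(a\pm x)\Ga(\tilde a\pm\la)}\F{e+x,\,e-x,\,\tilde e+\la,\,\tilde e-\la}{b+e,\,c+e,\,2-a-d}.
\end{split}
\end{equation}
(The arXiv version of \cite{Gr07} has $\tilde a\pm x$ in the first series. This is a misprint, compare \cite[\S3]{Gr03}.) By (S2) and \eqref{eq:param} the $n$-th terms of both series are $O(n^{-2})$, locally uniformly in $(x,\la)$. So $\phi_\la(x)$ is entire, and it is even in each variable.

\begin{Def}\label{def:E}
Let $\de(x)=(a+x)(b+x)$ and $\mathbf t'=(t_0,u_0,t_1+1,u_1)$. The non-symmetric Wilson function is $\mathcal E(x,\la)=G_\tau(x)G_{\si\tau}(\la)\mathfrak E(x,\la)$, where
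\[
\mathfrak E(x,\la)=\phi_\la(x;\mathbf t)+\de(x)\de_\si(\la)\phi_\la(x;\mathbf t').
\]
\end{Def}

Passing to $\mathbf t'$ increases $a,b,\tilde a,\tilde b$ by $1$ and does not change $c,d$ or the Gaussians.

\subsection{A Barnes integral}
Put $Z=\Z\cup(\Z-a-d)$. Call $(x,\la)$ \emph{generic} if none of the numbers $2x$, $2\la$, $a\pm x$, $d\pm x$, $\tilde a\pm\la$, $\tilde d\pm\la$ is an integer. The generic points form a dense set that is stable under $x\mapsto-x$ and $x\mapsto1-x$.

At a generic point, each function of $\nu$ that we integrate decays exponentially in vertical strips, by (S1), and has two kinds of poles. Those in $Z$ form sequences running to the right. The others lie in $\Z-a\pm x$ and $\Z-\tilde a\pm\la$ and form sequences running to the left. We write $\int J(\nu)\,d\nu$ for the integral along an upward contour, vertical outside a bounded set, with the first kind on its right and the second on its left. It does not depend on the choice of contour, and since $Z+1=Z$,
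\begin{equation}\label{eq:shift}
\int J(\nu-1)\,d\nu=\int J(\nu)\,d\nu .
\end{equation}

\begin{prop}\label{prop:Barnes}
{\rm (a)} For generic $(x,\la)$ we have $G_\tau(x)G_{\si\tau}(\la)\phi_\la(x)=\frac1{2\pi i}\int I(\nu)\,d\nu$, where
\[
I(\nu)=\frac{\Ga(-\nu)\Ga(1-a-d-\nu)}{\Ga(a+b+\nu)\Ga(a+c+\nu)}\,(a\pm x)_\nu(\tilde a\pm\la)_\nu .
\]

{\rm (b)} For every $M>0$ there is a constant $C$ such that
\[
|\mathfrak E(x,\la)|\le C\,e^{4|\im x|+4|\im\la|},\qquad |\re x|,|\re\la|\le M.
\]
\end{prop}
What matters about the exponent $4$ is that it is less than $2\pi$.
\begin{proof}
(a) The poles of $I$ in $Z$ are at $\nu=n$ and $\nu=1-a-d+n$, $n\in\Z_{\ge0}$. Use $\Ga(w-n)=(-1)^n\Ga(w)/(1-w)_n$ and $1-a-d=e-a=\tilde e-\tilde a$. Then the values of $-\Res I$ at these two points are the $n$-th terms in the first and the second line of \eqref{eq:phi}, multiplied by $G_\tau(x)G_{\si\tau}(\la)$.

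Let $|\re x|,|\re\la|\le M$, and choose $R>M+|a|+|\tilde a|+1$ such that the line $\re\nu=R$ misses $Z$. For $k\in\Z_{\ge0}$, moving the contour to the right gives
\begin{equation}\label{eq:move}
\frac1{2\pi i}\int I(\nu)\,d\nu=-\sum_{\nu\in Z,\ \re\nu<R+k}\Res_\nu I+\frac1{2\pi i}\int_{\re\nu=R+k}I(\nu)\,d\nu .
\end{equation}
By the reflection formula,
\[
I(\nu)=\frac{-\pi^2}{\sin\pi\nu\,\sin\pi(a+d+\nu)}\cdot\frac{(a\pm x)_\nu(\tilde a\pm\la)_\nu}{\Ga(1+\nu)\Ga(a+b+\nu)\Ga(a+c+\nu)\Ga(a+d+\nu)} .
\]
The first factor has period $1$ and is integrable along $\re\nu=R$. The second is $O(|\nu|^{-2})$ by (S2) and \eqref{eq:param}. So the last integral in \eqref{eq:move} tends to $0$ as $k\to\infty$.

(b) Take $k=0$ in \eqref{eq:move} and divide by $G_\tau(x)G_{\si\tau}(\la)$. Write $y=\im x$, $\mu=\im\la$, $\nu=R+i\eta$. The following bounds come from (S1) and hold up to polynomial factors in $|y|,|\mu|,|\eta|$. Each of the finitely many residues gives a term of \eqref{eq:phi}, which is bounded by $e^{\pi|y|+\pi|\mu|}$. In the integral, the first factor of $I$ is bounded by $1$, and
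\[
\frac{(a\pm x)_\nu}{G_\tau(x)}=\frac{\Ga(a+\nu\pm x)}{\Ga(a\pm x)\Ga(e\pm x)}
\]
is bounded by
\[
e^{2\pi|y|-\pi\max(|y|,|\eta|)}\le e^{\frac54\pi|y|-\frac14\pi|\eta|}.
\]
The factor in $\la$ is bounded in the same way. Integrating over $\eta$, we find that $\phi_\la(x)$ is bounded by a polynomial times $e^{\frac54\pi(|y|+|\mu|)}$, at generic points and hence everywhere in the strips. The same holds for $\mathbf t'$, and $\frac54\pi<4$.
\end{proof}

\subsection{The eigenvalue equation}
For $\nu\in\C$ put
\[
A_\nu(x)=(a+x)_\nu(a+1-x)_\nu,\qquad B_\nu(x)=(a+x)\,(a+1\pm x)_{\nu-1}.
\]
Then $A_\nu$ is $s_0$-invariant, $B_\nu/(a+x)$ is even, and
\begin{equation}\label{eq:AB}
(a+\nu-x)B_\nu=A_\nu,\qquad (a+\nu+x)A_\nu=B_{\nu+1}.
\end{equation}
We also put
\[
\be_\nu=\nu(a+b+\nu),\qquad \ga_\nu=(a+c+\nu-1)(a+d+\nu-1),
\]
\[
m(\nu)=\frac{\Ga(-\nu)\Ga(1-a-d-\nu)}{\Ga(a+b+1+\nu)\Ga(a+c+\nu)} .
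\]
These three are $\si$-invariant by \eqref{eq:param}, and $m(\nu-1)=\be_\nu\ga_\nu\,m(\nu)$.

\begin{lem}\label{lem:two-term}
$(Y-\tilde a-\nu)A_\nu=-\be_\nu B_\nu$ and $(Y+\tilde a+\nu)B_\nu=\ga_\nu A_{\nu-1}$.
\end{lem}
\begin{proof}
We have $T_0A_\nu=t_0A_\nu$ and $s_1A_\nu-A_\nu=-2\nu xB_\nu/(a+x)$. With \eqref{eq:AB} this gives
\[
YA_\nu=\tilde aA_\nu-\nu(b+x)B_\nu=(\tilde a+\nu)A_\nu-\be_\nu B_\nu .
\]
Next, $T_1B_\nu=(t_1-b-x)B_\nu$. With $r=a+\nu-1$ we have $B_\nu=(r+x)A_{\nu-1}$, so $T_0B_\nu=t_0B_\nu+(c-x)(d-x)A_{\nu-1}$. Hence, by \eqref{eq:param},
\[
\begin{split}
(Y+\tilde a+\nu)B_\nu&=\big[(c+d+r-x)(r+x)+(c-x)(d-x)\big]A_{\nu-1}\\
&=(c+r)(d+r)A_{\nu-1}.\qedhere
\end{split}
\]
\end{proof}

\begin{prop}\label{prop:kernel}
{\rm (a)} For generic $(x,\la)$,
\begin{equation}\label{eq:Barnes E}
\mathcal E(x,\la)=\frac{a+b}{2\pi i}\int m(\nu)\Big(A_\nu(x)A_\nu^\si(\la)-\be_\nu B_\nu(x)B_\nu^\si(\la)\Big)\,d\nu .
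\end{equation}
In particular, $\mathcal E(x,\la)=\mathcal E_\si(\la,x)$.

{\rm (b)} Let $Y,T_1$ act on $x$ and $Y^\si,T_1^\si$ on $\la$. Then
\[
Y\mathcal E=-\la\,\mathcal E,\qquad Y^\si\mathcal E=-x\,\mathcal E,\qquad T_1\mathcal E=T_1^\si\mathcal E .
\]
\end{prop}
\begin{proof}
(a) Let $I'$ be the integrand $I$ for $\mathbf t'$. Put $\kappa=a+b=\tilde a+\tilde b$, $\xi=a-x$ and $\zeta=\tilde a-\la$. Then
\[
\begin{split}
I(\nu)&=(\kappa+\nu)\,\xi\zeta\cdot m(\nu)B_\nu(x)B_\nu^\si(\la),\\
\de(x)\de_\si(\la)I'(\nu-1)&=-\nu(\kappa-\xi)(\kappa-\zeta)\cdot m(\nu)B_\nu(x)B_\nu^\si(\la).
\end{split}
\]
By Proposition \ref{prop:Barnes}(a) and \eqref{eq:shift}, $2\pi i\,\mathcal E$ is the integral of the sum of these two lines. Now use \eqref{eq:AB} and
\[
(\kappa+\nu)\xi\zeta-\nu(\kappa-\xi)(\kappa-\zeta)=\kappa\big[(\xi+\nu)(\zeta+\nu)-\be_\nu\big].
\]

(b) Lemma \ref{lem:two-term} and the dual of \eqref{eq:AB} give
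\[
\begin{split}
(Y+\la)A_\nu(x)A_\nu^\si(\la)&=A_\nu(x)B_{\nu+1}^\si(\la)-\be_\nu B_\nu(x)A_\nu^\si(\la),\\
(Y+\la)B_\nu(x)B_\nu^\si(\la)&=\ga_\nu A_{\nu-1}(x)B_\nu^\si(\la)-B_\nu(x)A_\nu^\si(\la).
\end{split}
\]
Therefore $Y+\la$ sends the integrand of \eqref{eq:Barnes E} to $K(\nu)-K(\nu-1)$, where
\[
K(\nu)=m(\nu)A_\nu(x)B_{\nu+1}^\si(\la).
\]
The integral of this difference is $0$ by \eqref{eq:shift}. This proves the first equation, and the second is its dual.

Finally, $T_1$ commutes with multiplication by even functions, $T_11=t_1$ and $T_1\de=-t_1\de$. So $T_1$ multiplies the two terms in Definition \ref{def:E} by $t_1$ and $-t_1$, and $T_1^\si$ does the same.
\end{proof}

\section{The Fourier transform}\label{sec4}
In this section we study the transform
\[
(\mathcal Ff)(\la)=\{f,\mathcal E(\cdot,\la)\}_{\mathbf t}=\frac{G_{\si\tau}(\la)}{2\pi i}\int_{\mathcal C}p(x)\,\mathfrak E(x,\la)\,\De_\tau(x)\,dx,\qquad f=pG_\tau\in\mathcal AG_\tau .
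\]
By Proposition \ref{prop:Barnes}(b) and \eqref{eq:decay}, $\mathfrak E(\cdot,\la)$ lies in $\mathcal O$ and the last integral lies in $\mathcal O$ as a function of $\la$. So $\mathcal F$ maps $\mathcal AG_\tau$ into $\mathcal OG_{\si\tau}$.

\subsection{The transform of the Gaussian}
Operators in $\mathcal H_\si$ only form linear combinations of finitely many values in $\la$, so they pass under the integral sign. Lemma \ref{lem:sym} and Proposition \ref{prop:kernel}(b) thus give, on $\mathcal AG_\tau$,
\begin{equation}\label{eq:intertwine}
\mathcal F\,Y=-z\,\mathcal F,\qquad \mathcal F\,z=-Y^\si\mathcal F,\qquad \mathcal F\,T_1=T_1^\si\mathcal F,\qquad \mathcal F\,U_0=U_0^\si\mathcal F .
\end{equation}
The fourth relation follows from the other three, since $U_0=z-Y+T_1-\hf$.

We need the total mass of the continuous dual Hahn weight, see \cite{Wi80} or \cite[(9.3.2)]{KLS10}:
\begin{equation}\label{eq:beta}
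\frac1{2\pi i}\int W(x)\,dx=2\,\Ga(a+b)\Ga(a+c)\Ga(b+c),\qquad W(x)=\frac{\Ga(a\pm x)\Ga(b\pm x)\Ga(c\pm x)}{\Ga(\pm2x)} .
\end{equation}
Here $a,b,c>0$ and the path is the imaginary axis. Taken over a contour that separates the increasing from the decreasing sequences of poles, the integral is analytic in $(a,b,c)$ wherever such a contour exists. That set is connected, being the complement of a locally finite union of complex hyperplanes. So \eqref{eq:beta} holds for our parameters, with the path $\mathcal C$.

\begin{prop}\label{prop:Gauss}
$\mathcal FG_\tau=(a+b)\,G_{\si\tau}$.
\end{prop}
\begin{proof}
Write $\mathcal FG_\tau=gG_{\si\tau}$ with $g\in\mathcal O$. By Lemma \ref{lem:Gauss} we have $T_1G_\tau=t_1G_\tau$ and $U_0G_\tau=u_0G_\tau$. Apply $\mathcal F$, and use \eqref{eq:intertwine} and Lemma \ref{lem:Gauss} for $\mathbf t^\si$. This gives $T_1^\si g=t_1g$ and $T_0^{\si\tau}g=u_0g$, which means that
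\[
g(-\la)=g(\la)=g(1-\la).
\]
So $g$ has period $1$. Its Fourier coefficient $\int_{iy}^{iy+1}g(\la)e^{-2\pi in\la}\,d\la$ is independent of $y$, and it is $O(e^{\rho|y|+2\pi ny})$ with $\rho<2\pi$. Hence it vanishes for $n\neq0$, and $g$ is constant.

We evaluate $g$ at $\la=-\tilde a$. There $\de_\si(\la)=0$, the second line of \eqref{eq:phi} vanishes, and the first series equals $1$. As $\Ga(\tilde e\pm\tilde a)=\Ga(b+c)\Ga(1-a-d)$, we obtain
\[
\mathfrak E(x,-\tilde a)\De_\tau(x)=\frac{\De_\tau(x)/\Ga(e\pm x)}{\Ga(a+b)\Ga(a+c)\Ga(b+c)}=\frac{c_1(-x)W(x)}{\Ga(a+b)\Ga(a+c)\Ga(b+c)} .
\]
As in Lemma \ref{lem:sym}, the substitution $x\mapsto-x$ does not change the integral of this function over $\mathcal C$. We may therefore replace $c_1(-x)$ by its even part $\hf(a+b)$, and \eqref{eq:beta} gives $g=a+b$.
\end{proof}

\subsection{Inversion and Plancherel formulas}
We can now prove \cite[Theorem 5.11]{Gr07}.

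\begin{thm}\label{thm:main}
{\rm (a)} $\mathcal F(\mathcal AG_\tau)\subset\mathcal AG_{\si\tau}$. Explicitly, for $p\in\mathcal A$,
\[
\mathcal F(pG_\tau)=(a+b)\,p(-Y^\si)\,G_{\si\tau}.
\]

{\rm (b)} There is an algebra isomorphism $\si:\mathcal H\to\mathcal H_\si$, the duality isomorphism, with
\[
\si(z)=-Y^\si,\qquad \si(T_1)=T_1^\si,\qquad \si(T_0)=-T_1^\si-z,
\]
and $\mathcal F\circ X=\si(X)\circ\mathcal F$ for all $X\in\mathcal H$.

{\rm (c)} $\mathcal F_\si\circ\mathcal F=(a+b)^2$ on $\mathcal AG_\tau$, and $\mathcal F\circ\mathcal F_\si=(a+b)^2$ on $\mathcal AG_{\si\tau}$.

{\rm (d)} If $f_1,f_2\in\mathcal AG_\tau$ and $g_1,g_2\in\mathcal AG_{\si\tau}$, then
\[
\{\mathcal Ff_1,\mathcal Ff_2\}_{\mathbf t^\si}=(a+b)^2\{f_1,f_2\}_{\mathbf t},\qquad
\{\mathcal F_\si g_1,\mathcal F_\si g_2\}_{\mathbf t}=(a+b)^2\{g_1,g_2\}_{\mathbf t^\si}.
\]
\end{thm}
\begin{proof}
(a) By \eqref{eq:intertwine}, $\mathcal F(pG_\tau)=p(-Y^\si)\mathcal FG_\tau$. Now apply Proposition \ref{prop:Gauss}, and Lemma \ref{lem:Gauss} for $\mathbf t^\si$.

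(c) By \eqref{eq:intertwine} for $\mathbf t$ and $\mathbf t^\si$,
\[
\mathcal F_\si\mathcal Fz=-\mathcal F_\si Y^\si\mathcal F=z\,\mathcal F_\si\mathcal F .
\]
So $\mathcal F_\si\mathcal F$ commutes with multiplication by polynomials. It sends $G_\tau$ to $(a+b)^2G_\tau$ by Proposition \ref{prop:Gauss}, and the first identity follows. The second is its dual.

(b) Since $a+b\neq0$, part (c) shows that $\mathcal F:\mathcal AG_\tau\to\mathcal AG_{\si\tau}$ is bijective. The algebras $\mathcal H$ and $\mathcal H_\si$ act faithfully on these spaces. By \eqref{eq:intertwine}, the map $\si(X)=\mathcal FX\mathcal F^{-1}$ takes the generators $z,T_1,Y$ of $\mathcal H$ to the generators $-Y^\si,T_1^\si,-z$ of $\mathcal H_\si$. So it is the required isomorphism.

(d) For $f=pG_\tau\in\mathcal AG_\tau$ and $g=qG_{\si\tau}\in\mathcal AG_{\si\tau}$ the double integral
\[
\frac1{(2\pi i)^2}\int_{\mathcal C_\si}\int_{\mathcal C}p(x)q(\la)\,\mathfrak E(x,\la)\,\De_\tau(x)\De_{\si\tau}(\la)\,dx\,d\la
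\]
converges absolutely, by Proposition \ref{prop:Barnes}(b) and \eqref{eq:decay}. As $\mathfrak E(x,\la)=\mathfrak E_\si(\la,x)$, Fubini's theorem gives $\{\mathcal Ff,g\}_{\mathbf t^\si}=\{f,\mathcal F_\si g\}_{\mathbf t}$. Take $f=f_1$ and $g=\mathcal Ff_2$, and use (c). The second formula is the dual of the first.
\end{proof}

\subsection{Wilson polynomials}
The non-symmetric Wilson polynomials are the monic polynomial eigenfunctions of $Y$. Their transforms \cite[Proposition 5.8]{Gr07}, from which Theorem \ref{thm:main} was originally derived, can now be read off from it.

\begin{cor}
Let $p$ be a monic polynomial of degree $n$ with $Y^\tau p=\theta p$, $\theta\in\C$. Then
\[
\mathcal F(pG_\tau)=(-1)^{n(n+1)/2}(a+b)\,qG_{\si\tau},
\]
where $q$ is a monic polynomial of degree $n$ with $Y^{\si\tau}q=\theta q$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:Gauss}, $(T_1+U_0)(pG_\tau)=(Y^\tau p)G_\tau$, and likewise for $\mathbf t^\si$. So the eigenvalue equation for $q$ follows from \eqref{eq:intertwine}. By Theorem \ref{thm:main}(a) and Lemma \ref{lem:Gauss},
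\[
\mathcal F(pG_\tau)=(a+b)\big(p(D)1\big)G_{\si\tau},\qquad D=\tfrac12-z+T_0^{\si\tau}-T_1^\si .
\]
The coefficient of $x^{k+1}$ in $T_ix^k$ is $0$ for even $k$ and $(-1)^i$ for odd $k$, for any parameters. Hence $Dx^k$ has leading term $(-1)^{k+1}x^{k+1}$, which gives the degree and the sign.
\end{proof}

\end{document}
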